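\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Quot}{\operatorname{Quot}}
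\newcommand{\vac}{|0\rangle}

\begin{document}

\centerline{\Large\bf Mumford relations for Quot schemes}
\vskip 2pt
\centerline{\Large\bf and Hilbert schemes of points}
\vskip 4mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Mumford relations are shown to present the cohomology ring of the Quot scheme of zero-dimensional quotients of a vector bundle on a curve of any genus. This was conjectured, and was known in genus zero. Analogous presentations are obtained for quotients of any rank on the projective line, and for Hilbert schemes of points on any smooth projective surface.
\end{abstract}

\section{Main results}

\subsection{Preliminaries}
All varieties are complex, and cohomology has rational coefficients. Algebras are graded commutative, so a \emph{free} algebra is polynomial on its even generators and exterior on its odd ones. The \emph{length} of a monomial is the number of its factors. The letter $\pi$ denotes the projection along the curve or surface under consideration.

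The cohomology of a moduli space of sheaves is often generated by the K\"unneth components of the Chern classes of the universal sheaf. Mumford proposed the following source of relations. Suppose that a direct image built from the universal sheaf is a vector bundle of rank $e$. Then its Chern classes $c_k$, $k>e$, vanish, and the Grothendieck--Riemann--Roch theorem (GRR) expresses them through the generators. The problem is to decide whether these relations are \emph{complete}. For stable bundles of rank two and odd degree on a curve, completeness is a theorem of Kirwan \cite{Ki}. For higher rank see \cite{EK}.

Let $C$ be a smooth projective curve of genus $g$, let $V$ be a vector bundle of rank $r\ge1$ on $C$, and let $d\ge0$. The scheme $Q=\Quot_d(V)$ of length $d$ quotients of $V$ is smooth and projective, of dimension $rd$. On $Q\times C$ there is a universal sequence $0\to\cE\to V\to\cQ\to0$. Let $\delta_1,\dots,\delta_{2g}$ be a basis of $H^1(C)$, and let $\omega\in H^2(C)$ be the class of a point. For $k\ge0$ write
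\begin{equation}\label{gens}
k!\,\ch_{k+1}(\cQ)=a_k+\sum_{j=1}^{2g}b_k^j\,\delta_j+p_k\,\omega .
\end{equation}
The classes $a_k$, $b_k^j$, $p_k$ have degrees $2k+2$, $2k+1$, $2k$, and $p_0=d$. Let $\A$ be the free algebra on the symbols
\begin{equation}\label{AB}
a_k,\ b_k^j\quad(0\le k<r),\qquad p_k\quad(1\le k<r).
\end{equation}
Up to a triangular change of generators, these are the Atiyah--Bott classes, that is, the K\"unneth components of $c_1(\cE),\dots,c_r(\cE)$. Since $c_i(\cE)=0$ for $i>r$, Newton's identities express the classes \eqref{gens} with $k\ge r$ as universal polynomials in the classes \eqref{AB}. In this way we regard all of them as elements of $\A$.

\subsection{Curves of arbitrary genus}
For $m\in\Z$ let $J_m=\mathrm{Pic}^m(C)$. Let $\cL_m$ be the Poincar\'e bundle on $C\times J_m$, normalized to be trivial along a point of $C$. The \emph{tautological bundle}
$$\cL_m^{[d]}=\pi_*(\cQ\otimes\cL_m)$$
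is a vector bundle of rank $d$ on $Q\times J_m$. By GRR its Chern classes have canonical lifts to $\A\otimes H^*(J_m)$; an explicit formula is given in Lemma \ref{GRR}. Let $I_m\subset\A$ be the ideal generated by the K\"unneth components of the lifts of $c_k(\cL_m^{[d]})$, $k>d$.

\begin{theorem}[Completeness of the Mumford relations]\label{curve}
Let $g$, $V$, $d$ be arbitrary, and let $m\in\Z$.

{\sf(i)} The natural map $\A\to H^*(\Quot_d(V))$ induces an isomorphism
$$\A/(I_m+I_{m+1}+\dots+I_{m+d+1})\ \stackrel{\sim}{\longrightarrow}\ H^*(\Quot_d(V)).$$

{\sf(ii)} The monomials of length at most $d$ in the generators \eqref{AB} form a basis of this ring.
\end{theorem}

\begin{remark}
The completeness of the Mumford relations on $\Quot_d(V)$ in higher genus is stated as a conjecture in the introduction to \cite{Q}, where the case $g=0$ is reported as known. For $r=1$, the scheme $Q$ is a symmetric power of $C$, and its cohomology ring was computed by Macdonald \cite{Mac}. For general $r$, the closest results are those of Marian and Negu\c{t} \cite{MN} and of Jindal and Lim \cite{JL}. They describe $H^*(Q)$, and construct bases of it, by means of a Yangian action and of the cohomological Hall algebra of torsion sheaves, respectively. $\lozenge$
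\end{remark}

\begin{remark}
Theorem \ref{curve} is sharp in two respects. By part (ii), the kernel of $\A\to H^*(Q)$ has the same Hilbert series as the span of the monomials of length $>d$.

If $g>0$, the kernel is therefore nonzero in degree $2d+1$, the degree of $b_0^1a_0^d$. A fixed line bundle on $C$ gives relations only in degrees $\ge2d+2$. So the line bundle has to vary over the Jacobian, as it does above.

If $g=0$ and $r\ge2$, the kernel vanishes below degree $2d+2$. In that degree it has dimension $d+2$, and each $I_m$ contributes at most one dimension. So fewer than $d+2$ values of $m$ do not suffice. $\lozenge$
\end{remark}

\subsection{Quotients of positive rank}
On $\PP^1$ the quotients may have any rank. Fix $1\le r<N$ and $d\ge0$, and put $s=N-r$. Let $Q_{r,N,d}$ be the scheme of quotients $\cO_{\PP^1}^N\to\cQ$ of rank $s$ and degree $d$, also known as the quantum Grassmannian. It is smooth and projective \cite{St}. The universal kernel $\cE$ is a vector bundle of rank $r$. Let $\A$ again be the polynomial algebra on the $2r-1$ K\"unneth components of positive degree of $c_1(\cE),\dots,c_r(\cE)$. For $j\ge0$, the sheaf $W_j=\pi_*\cQ(j-1)$ is a vector bundle of rank $d+js$, and GRR lifts its Chern classes to $\A$.

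\begin{theorem}[Presentation for quantum Grassmannians]\label{line}
The cohomology ring of $Q_{r,N,d}$, which is also its rational Chow ring, is
$$\A\big/\big(\,c_k(W_j)\ :\ 0\le j\le d+1,\ \ k>d+js\,\big).$$
\end{theorem}

\begin{remark}
Str{\o}mme \cite{St} found generators of this ring and its Betti numbers; see also \cite{Ch}. Braden, Chen and Sottile \cite{BCS} described the equivariant Chow ring by localization. Presentations of another kind, for moduli of quiver representations, are due to Franzen \cite{Fr}. We do not know an earlier proof of Theorem \ref{line}. The bound $d+1$ cannot be lowered: for $r=1$, formula \eqref{Wj} shows that $W_0,\dots,W_d$ give no relations. $\lozenge$
\end{remark}

\subsection{Surfaces}\label{surf-intro}
Let $S$ be a smooth projective surface, $S^{[n]}$ its Hilbert scheme of $n$ points, and $Z\subset S^{[n]}\times S$ the universal subscheme. For homogeneous $\gamma\in H^*(S)$ and $k\ge0$, let $G_k(\gamma,n)$ be the component of degree $2k+\deg\gamma$ of $\pi_*(\ch(\cO_Z)\,\td(S)\,\gamma)$.

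Let $\D_S$ be the free algebra on symbols $G_k(\gamma)$ depending linearly on $\gamma$. Let $\phi_n:\D_S\to H^*(S^{[n]})$ be the homomorphism $G_k(\gamma)\mapsto G_k(\gamma,n)$. The generator $\nu=G_0(1)$ has degree zero, and $\phi_n(\nu)=n$.

On $S^{[m]}\times S^{[n]}$, with universal ideal sheaves $\cI_1,\cI_2$, consider the $K$-theory class
$$E=R\Gamma(\cO_S)\otimes\cO-R\pi_*R\mathcal{H}om(\cI_1,\cI_2).$$
It has rank $m+n$, and Carlsson and Okounkov \cite{CO} proved that $c_k(E)=0$ for $k>m+n$; see also \cite{GT}. By GRR, each $c_k(E)$ has a canonical lift to $H^*(S^{[m]})\otimes\D_S$ which does not depend on $n$. We denote the lift by the same symbol.

\begin{theorem}[Presentation for Hilbert schemes]\label{surface}
For every smooth projective surface $S$ and every $n$, the ring $H^*(S^{[n]})$ is the quotient of $\D_S$ by the ideal generated by $\nu-n$ and the elements
\begin{equation}\label{COrel}
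\int_{S^{[m]}}\beta\cdot c_k(E),\qquad m\ge0,\quad\beta\in H^*(S^{[m]}),\quad k>m+n.
\end{equation}
\end{theorem}

\begin{remark}
The surjectivity of $\phi_n$ is due to Li, Qin and Wang, see \cite{LQW}. The ring $H^*(S^{[n]})$ has been described in terms of symmetric groups when $K_S$ is numerically trivial \cite{LS}, and in terms of Dunkl operators in general \cite{CG}. The relations \eqref{COrel} are analogous to the generalized Mumford relations introduced in \cite{KLMP} for one-dimensional sheaves on $\PP^2$. Theorem \ref{surface} needs no assumption on $K_S$ or on the Hodge numbers of $S$. $\lozenge$
\end{remark}

\subsection{Structure of the paper}
In \S2 we prove an algebraic statement: if certain products of Laurent series are polynomials, then long monomials in their coefficients reduce to short ones. In \S3 we show that these products are the initial forms of the Mumford relations, and deduce Theorem \ref{curve}. In \S4 we combine the same statement with a regular sequence argument to prove Theorem \ref{line}. Section 5 contains the proof of Theorem \ref{surface} and is independent of \S\S2--4.

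\section{Polynomiality relations}

\subsection{Statement}
Fix $d\ge0$ and a finite set $\mathcal U$ of symbols, each declared even or odd. Let $\D$ be the free algebra on even generators $p_1,p_2,\dots$ and on generators $u_0,u_1,\dots$ for each $u\in\mathcal U$, of the same parity as $u$. Put
\begin{equation}\label{series}
P(z)=z^d\exp\Big(-\sum_{k\ge1}\frac{p_k}{k}z^{-k}\Big),\qquad u(z)=\sum_{k\ge0}u_kz^{-k-1}.
\end{equation}
With $p_0=d$ we have $P'/P=\sum_{k\ge0}p_kz^{-k-1}$. By the \emph{negative coefficients} of a Laurent series in $z^{-1}$ we mean the coefficients of $z^{-1},z^{-2},\dots$.

Let $I^0\subset\D$ be the ideal generated by the negative coefficients of all the series
\begin{equation}\label{polyrel}
P(z)\,u^1(z)\cdots u^j(z),\qquad 0\le j\le d+1,\quad u^1,\dots,u^j\in\mathcal U.
\end{equation}

\begin{proposition}\label{key}
The algebra $\D/I^0$ is spanned by the monomials of length at most $d$ in the generators of $\D$.
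\end{proposition}

Relations of the shape \eqref{polyrel} are familiar from the theory of Weyl modules and fusion products for $\mathfrak{sl}_2[t]$, see \cite{CP,FF}. The following proof is self-contained.

\subsection{Proof of Proposition \ref{key}}
Let $\Lambda$ be the quotient of $\Q[p_1,p_2,\dots]$ by the negative coefficients of $P$. Over $\Lambda$, the series $P$ is a monic polynomial of degree $d$, and $\D/I^0$ is a $\Lambda$-algebra. Fix $u^1,\dots,u^\ell\in\mathcal U$ and consider the $\Lambda$-linear map
$$\mu:\Lambda[y_1,\dots,y_\ell]\to\D/I^0,\qquad y_1^{k_1}\cdots y_\ell^{k_\ell}\mapsto u^1_{k_1}\cdots u^\ell_{k_\ell}.$$
The images of all such maps span $\D/I^0$. It suffices to show that the image of $\mu$ is spanned by monomials of length at most $d$.

For a polynomial $h\in\Lambda[z]$ and a subset $T\subset\{1,\dots,\ell\}$, let $D_T(h)$ be the coefficient of $z^{-1}$ in the expansion of $h(z)/\prod_{i\in T}(z-y_i)$ in powers of $z^{-1}$. This is a divided difference of $h$. Clearly $D_\emptyset(h)=0$, and
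\begin{equation}\label{leibniz}
y_i\,D_T(h)=D_T(zh)-D_{T\smallsetminus\{i\}}(h)\qquad(i\in T).
\end{equation}
Let $\fk$ be the $\Lambda$-span of the elements
\begin{equation}\label{kgen}
D_T(z^eP)\cdot\prod_{i\notin T}y_i^{k_i},\qquad |T|\le d+1,\quad e\ge0,\quad k_i\ge0 .
\end{equation}
By \eqref{leibniz}, $\fk$ is an \emph{ideal} of $\Lambda[y_1,\dots,y_\ell]$. Up to sign, $\mu$ sends \eqref{kgen} to the coefficient of $z^{-e-1}$ in $P(z)\prod_{i\in T}u^i(z)$, multiplied by $\prod_{i\notin T}u^i_{k_i}$. Hence $\mu(\fk)=0$.

If $\ell>d$, choose $T$ with $|T|=d+1$. Then $D_T(P)=1$, and so $\mu=0$.

Let $\ell\le d$. Taking $T=\{1,\dots,\ell\}$ and all $e\ge0$, we see that
$$P_1(z)=P(z)\Big/\prod_{i=1}^\ell(z-y_i)$$
is a monic polynomial of degree $d-\ell$ over the ring $\Lambda[y_1,\dots,y_\ell]/\fk$. This ring is generated by the $y_i$ and the elements $p'_k=p_k-\sum_iy_i^k$, $k\ge1$. The $p'_k$ are the Newton sums of $P_1$, so they satisfy every relation that holds among the power sums of $d-\ell$ variables.

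Symmetric polynomials in $d-\ell$ variables are spanned by products of at most $d-\ell$ power sums. Indeed, a monomial symmetric function with $n$ parts is a combination of products of at most $n$ power sums. It follows that $\Lambda[y_1,\dots,y_\ell]/\fk$ is spanned over $\Q[y_1,\dots,y_\ell]$ by products of at most $d-\ell$ of the $p'_k$, and hence by products of at most $d-\ell$ of the $p_k$. Applying $\mu$, we obtain monomials of length at most $\ell+(d-\ell)=d$. \qed

\section{Curves of arbitrary genus}

\subsection{Generators and Betti numbers}
The following lemma is known; see \cite{St,Q}. We recall the diagonal argument of Ellingsrud and Str{\o}mme \cite{ES}, which covers both cases needed here.

\begin{lemma}\label{gen}
For $Q=\Quot_d(V)$ and for $Q=Q_{r,N,d}$, the map $\A\to H^*(Q)$ is surjective.
\end{lemma}

\begin{proof}
For any two points of $Q$ we have $\mathrm{Ext}^1(\cE_1,\cQ_2)=0$. In the first case this holds because $\cQ_2$ is torsion. In the second it holds because $\cE_1^\vee\otimes\cQ_2$ is globally generated on $\PP^1$. So $\pi_*\mathcal{H}om(\cE_1,\cQ_2)$ is a vector bundle of rank $\dim Q$ on $Q\times Q$.

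The composition of the inclusion of $\cE_1$ with the projection onto $\cQ_2$ is a section of this bundle, and its zero scheme is the diagonal. By GRR, the class of the diagonal is therefore a sum $\sum x_i\otimes x_i'$ with all $x_i,x_i'$ in the image of $\A$. Since the diagonal acts as the identity correspondence, the $x_i'$ span $H^*(Q)$.
\end{proof}

The Poincar\'e polynomials of $\Quot_d(V)$ were computed by Bifet \cite{Bi} for trivial $V$; see \cite{Ri} for arbitrary $V$. They are given by
\begin{equation}\label{betti}
\sum_{d,i}t^dq^i\dim H^i(\Quot_d(V))=\prod_{k=0}^{r-1}\frac{(1+tq^{2k+1})^{2g}}{(1-tq^{2k})(1-tq^{2k+2})}.
\end{equation}
Apart from $1/(1-t)$, the factors on the right correspond to the generators \eqref{AB}. Thus $\dim H^*(\Quot_d(V))$ is the number of monomials of length at most $d$ in these generators.

\subsection{The Chern polynomial of a tautological bundle}
For a $K$-theory class $F$ of rank $e$, put
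\begin{equation}\label{chi}
\chi(F;z)=\sum_{k\ge0}(-1)^kc_k(F)z^{e-k}=z^e\exp\Big(-\sum_{k\ge1}(k-1)!\,\ch_k(F)z^{-k}\Big).
\end{equation}
The Mumford relations for $F$ say that the negative coefficients of $\chi(F;z)$ vanish.

We identify the rings $H^*(J_m)$ for all $m$ by translation. Recall from \cite[Ch.~VIII, \S2]{ACGH} that $c_1(\cL_m)=m\omega+\eta$. Here $\eta\in H^1(C)\otimes H^1(J_m)$ is a nondegenerate tensor independent of $m$, and $\eta^2=-2\theta\omega$, where $\theta\in H^2(J_m)$ is the theta class. The classes $\xi_j=\int_C\delta_j\eta$ form a basis of $H^1(J_m)$, and $H^*(J_m)$ is the exterior algebra on them.

Define $P(z)$ by \eqref{series}, and put
$$a(z)=\sum_{k\ge0}a_kz^{-k-1},\qquad b^j(z)=\sum_{k\ge0}b_k^jz^{-k-1}.$$

\begin{lemma}\label{GRR}
With $\bar m=m+1-g$, we have
$$\chi(\cL_m^{[d]};z)=P(z)\exp\Big(-\bar m\,a(z)-\sum_jb^j(z)\,\xi_j-\theta\,a'(z)\Big).$$
\end{lemma}

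\begin{proof}
We have $\ch(\cL_m)\td(C)=1+\eta+(\bar m-\theta)\omega$. By GRR and \eqref{gens},
$$\ch(\cL_m^{[d]})=\sum_{k\ge0}\frac1{k!}\Big(p_k+\bar m\,a_k+\sum_jb_k^j\xi_j-\theta\,a_k\Big).$$
The four terms in the bracket contribute to $\ch_k$, $\ch_{k+1}$, $\ch_{k+1}$ and $\ch_{k+2}$, respectively. Substitution into \eqref{chi} gives the formula.
\end{proof}

\subsection{Initial forms}
Let $\D$ be the algebra of \S2 for the set $\mathcal U=\{a,b^1,\dots,b^{2g}\}$, where $a$ is even and the $b^j$ are odd. It is graded by cohomological degree, with finite dimensional components. Let $\fJ\subset\D$ be the preimage of $I_m+\dots+I_{m+d+1}$ under the surjection $\D\to\A$.

Introduce a second grading on $\D$, the \emph{weight}, by
$$\operatorname{wt}p_k=\operatorname{wt}a_k=3k,\qquad\operatorname{wt}b_k^j=3k+1.$$
Let $\ini(\fJ)$ be the ideal spanned by the components of highest weight of the elements of $\fJ$. Any set of monomials spanning $\D/\ini(\fJ)$ also spans $\D/\fJ$, by induction on the weight.

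\begin{lemma}\label{initial}
{\sf(i)} The ideal $\ini(\fJ)$ contains $I^0$.

{\sf(ii)} It contains $a_k$, $b_k^j$ and $p_k$ for all $k\ge r$.
\end{lemma}

\begin{proof}
(i) Let $0\le i\le d+1$. Take the $i$-th finite difference in $m$ of the formula of Lemma \ref{GRR}. It involves only the degrees $m,\dots,m+i$, and up to sign it equals
\begin{equation}\label{diff}
P(z)\,e^{-\bar ma(z)}\big(1-e^{-a(z)}\big)^i\exp\Big(-\sum_jb^j(z)\xi_j-\theta\,a'(z)\Big).
\end{equation}
So the negative coefficients of \eqref{diff} lie in $\fJ\otimes H^*(J_m)$.

For $T\subset\{1,\dots,2g\}$, consider the coefficient of $\prod_{j\in T}\xi_j$ in \eqref{diff}. It is the sum of
\begin{equation}\label{lead}
\pm P(z)\,a(z)^i\prod_{j\in T}b^j(z)
\end{equation}
and of multiples of other products. Each of these is obtained from \eqref{lead} by inserting extra factors $a(z)$, by replacing some pairs $b^j(z)b^{j'}(z)$ with $a'(z)$, or both.

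Give $z$ weight $3$. Then $P$, $a$, $b^j$, $a'$ are homogeneous of weights $3d$, $-3$, $-2$, $-6$. An insertion lowers the weight by $3$, and a replacement lowers it by $2$. Hence every nonzero negative coefficient of \eqref{lead} is the component of highest weight of an element of $\fJ$. Since $b^j(z)^2=0$, every nonzero series \eqref{polyrel} is of the form \eqref{lead}.

(ii) Let $k\ge r$. In $\A\otimes H^*(C)$, the class $\ch_{k+1}(\cQ)=-\ch_{k+1}(\cE)$ is a linear combination of products
$$\ch_{i_1}(\cE)\cdots\ch_{i_n}(\cE),\qquad n\ge2,\quad i_1,\dots,i_n\ge1,\quad i_1+\dots+i_n=k+1.$$
The even K\"unneth components of $\ch_i(\cE)$ have weight $3(i-1)$, and the odd ones have weight $3(i-1)+1$. A product of three classes $\delta_j$ is zero. So every K\"unneth component of such a product has weight at most $3(k+1-n)+2<3k$. Thus each of $a_k$, $b_k^j$, $p_k$ is congruent modulo $\fJ$ to an element of smaller weight.
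\end{proof}

\subsection{Proof of Theorem \ref{curve}}
By Proposition \ref{key} and Lemma \ref{initial}(i), the algebra $\D/\ini(\fJ)$ is spanned by monomials of length at most $d$. By Lemma \ref{initial}(ii), those which involve a generator of index $k\ge r$ vanish there. Therefore
$$\D/\fJ=\A/(I_m+\dots+I_{m+d+1})$$
is spanned by the monomials of length at most $d$ in the generators \eqref{AB}. By Lemma \ref{gen} this algebra maps onto $H^*(Q)$. By \eqref{betti} the number of these monomials is $\dim H^*(Q)$. Both parts of the theorem follow. \qed

\section{Quotients of positive rank}
In this section $Q=Q_{r,N,d}$, and we halve all cohomological degrees. Put $\kappa=\binom{d+2r-1}{d}$. This is the number of monomials of length at most $d$ in $2r-1$ commuting variables.

\subsection{The relations}
Write $\chi(\cE;z)=A(z)+\omega F(z)$, where
$$A=z^r+A_1z^{r-1}+\dots+A_r,\qquad F=dz^{r-1}+F_1z^{r-2}+\dots+F_{r-1}.$$
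Then $\A=\Q[A_1,\dots,A_r,F_1,\dots,F_{r-1}]$. Let $P(z)=\chi(W_0;z)\in\A((z^{-1}))$. It has the form \eqref{series}, with $p_k=k!\ch_k(W_0)$.

Since $R\pi_*\cO(-1)=0$, GRR gives $\ch(W_0)=-\pi_*\ch(\cE)$. Comparing the coefficients of $\omega$ in the two expressions for $\log\chi(\cE;z)$ given by \eqref{chi}, we find
\begin{equation}\label{ode}
P'/P=F/A .
\end{equation}
The difference $[W_{j+1}]-[W_j]$ equals $N-[\cE|_{Q\times\mathrm{pt}}]$. Hence
\begin{equation}\label{Wj}
\chi(W_j;z)=P(z)\,\big(z^N/A(z)\big)^j .
\end{equation}
Divide with remainder:
$$z^N=A(z)B(z)+R(z),\qquad R=R_1z^{r-1}+\dots+R_r,\qquad\deg R_i=s+i.$$
Let $I\subset\A$ be the ideal in Theorem \ref{line}. Since $z^N/A=B+R/A$ and $B$ is a polynomial, $I$ is also generated by the negative coefficients of $P\cdot(R/A)^j$, $0\le j\le d+1$.

\subsection{A free module}
We now replace the remainder $R$ by a polynomial $U=U_1z^{r-1}+\dots+U_r$ with indeterminate coefficients, $\deg U_i=s+i$. Let $M$ be the quotient of $\A[U_1,\dots,U_r]$ by the negative coefficients of $P\cdot(U/A)^j$, $0\le j\le d+1$. It is a graded algebra over $\B=\Q[A_1,\dots,A_r]$, and
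\begin{equation}\label{cut}
\A/I=M/(U_1-R_1,\dots,U_r-R_r).
\end{equation}

\begin{lemma}\label{free}
The $\B$-module $M$ is free of rank $\kappa$.
\end{lemma}

\begin{proof}
Reduce modulo $(A_1,\dots,A_r)$, so that $A=z^r$, and write $U/z^r=\sum_ku_kz^{-k-1}$. By \eqref{ode}, the reduction of $M$ is generated by the $2r-1$ elements $p_1,\dots,p_{r-1},u_0,\dots,u_{r-1}$, and $p_k=u_k=0$ for $k\ge r$. By Proposition \ref{key}, applied to a single even symbol $u$, this reduction has dimension at most $\kappa$. By the graded Nakayama lemma, $M$ is generated over $\B$ by $\kappa$ elements.

It remains to show that the generic rank of $M$ is at least $\kappa$. Specialize $A$ to $\prod_{i=1}^r(z-t_i)$ with distinct $t_i\in\C$. For nonnegative integers $d_1,\dots,d_r$ with sum $d$, define $F$ and $U$ over the ring $\C[\varepsilon_1,\dots,\varepsilon_r]/(\varepsilon_1^{d_1+1},\dots,\varepsilon_r^{d_r+1})$ by
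$$\frac FA=\sum_i\frac{d_i}{z-t_i},\qquad\frac UA=\sum_i\frac{\varepsilon_i}{z-t_i}.$$
Then $P=\prod_i(z-t_i)^{d_i}$. Every $P\cdot(U/A)^j$ is a combination of the products $\prod_i\varepsilon_i^{j_i}(z-t_i)^{d_i-j_i}$ with $j_i\le d_i$, so it is a polynomial. Thus the fibre of $M$ at $A$ maps onto this local ring.

Different sequences $(d_i)$ give different values of $F$, hence different maximal ideals. The dimension of the fibre is therefore at least $\sum\prod_i(d_i+1)=\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{line}}
We first show that $U=0$ at every complex point of $\operatorname{Spec}M$. Otherwise $U/A$ is a nonzero rational function vanishing at infinity, so it has a pole. Since $P\cdot(U/A)^{d+1}$ is a polynomial, the monic polynomial $P$ of degree $d$ would have a zero of order at least $d+1$, which is impossible.

By \eqref{cut}, at every complex point of $\operatorname{Spec}(\A/I)$ we get $R=0$. So $A$ divides $z^N$, that is, $A=z^r$. Since $M$ is finite over $\B$, the algebra $\A/I$ is finite dimensional.

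By Lemma \ref{free}, $M$ is a Cohen--Macaulay graded ring of dimension $r$. Thus the $r$ elements $U_i-R_i$ form a homogeneous system of parameters, and hence a regular sequence. The Hilbert series of $\A/I$ is then
$$h(q)\cdot\prod_{i=1}^r\frac{1-q^{s+i}}{1-q^i},$$
where the polynomial $h(q)$ counts a homogeneous $\B$-basis of $M$. In particular, $\dim\A/I=\kappa\binom Nr$.

The torus $(\C^\times)^N\times\C^\times$ acts on $Q$ through $\cO^N$ and $\PP^1$. A fixed subsheaf is given by a choice of $r$ of the $N$ summands, together with $r$ effective divisors supported at $0$ and $\infty$, of total degree $d$. So there are $\binom Nr\kappa$ fixed points. By the Bia{\l}ynicki-Birula decomposition, $\dim H^*(Q)=\binom Nr\kappa$, and the rational Chow ring coincides with $H^*(Q)$. The surjection $\A/I\to H^*(Q)$ of Lemma \ref{gen} is therefore an isomorphism. \qed

\section{Hilbert schemes of points on surfaces}
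We establish an identity in $\D_S$ by checking it on every Hilbert scheme $S^{[N]}$, and then specialize it to $\nu=n$. This treatment of the number of points as a parameter goes back to Farahat and Higman \cite{FH}.

\subsection{The stable basis}
Let $\mathbb H=\bigoplus_nH^*(S^{[n]})$, with vacuum vector $\vac$. Let $\fa_{-k}(\gamma)$, $k>0$, be the Nakajima creation operators, normalized so that $\fa_{-1}(1)^n\vac/n!$ is the unit of $H^*(S^{[n]})$. Fix a homogeneous basis of $H^*(S)$ containing $1$.

In this section a \emph{monomial} $\rho$ is a nonzero ordered product of operators $\fa_{-k}(\gamma)$, with $\gamma$ in the basis, and $\|\rho\|$ is the sum of the indices $k$. The vectors $\rho\vac$ form a basis of $\mathbb H$. Put
$$\fp_\rho(n)=\frac{\fa_{-1}(1)^{n-\|\rho\|}}{(n-\|\rho\|)!}\,\rho\vac\ \in H^*(S^{[n]})\qquad(n\ge\|\rho\|),$$
and $\fp_\rho(n)=0$ for $n<\|\rho\|$. We extend this notation linearly in $\rho$.

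We use the stability theorem of Li, Qin and Wang \cite[\S\S5--6]{LQW}. It states that a product $\prod_iG_{k_i}(\gamma_i,n)$ is a linear combination of the classes $\fp_\rho(n)$ with $\|\rho\|\le\sum_i(k_i+1)$, with coefficients independent of $n$. Moreover, the part with $\|\rho\|=\sum_i(k_i+1)$ is a nonzero multiple of the class attached to $\prod_i\fa_{-k_i-1}(\gamma_i)$. By triangularity, $\D_S$ has a basis $\{\fp_\rho\}$ such that
$$\phi_n(\fp_\rho)=\fp_\rho(n)\qquad\text{for all }n.$$
In particular, each $\phi_n$ is surjective.

\begin{lemma}\label{kernel}
{\sf(i)} An element of $\D_S$ which is killed by every $\phi_N$ is zero.

{\sf(ii)} The kernel of $\phi_n$ is the sum of $(\nu-n)\D_S$ and the span of the $\fp_\rho$ with $\|\rho\|>n$.
\end{lemma}

\begin{proof}
(i) Given a nonzero combination of the $\fp_\rho$, let $N$ be the least value of $\|\rho\|$ that occurs in it. Its image under $\phi_N$ is a nonzero combination of the basis vectors $\rho\vac$.

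(ii) By (i) and the definition of $\fp_\rho(n)$, we have $(\nu-\|\rho\|)\,\fp_\rho=\fp_{\fa_{-1}(1)\rho}$. So $\D_S/(\nu-n)$ is spanned by the $\fp_\rho$ such that $\rho$ does not contain $\fa_{-1}(1)$. Those with $\|\rho\|\le n$ map to a basis of $H^*(S^{[n]})$, and all $\fp_\rho$ with $\|\rho\|>n$ map to zero.
\end{proof}

\subsection{The Ext operator}
For $\beta\in H^*(S^{[m]})$, define
$$\Theta_\beta(z)=\sum_{k\ge0}z^{m-k}\int_{S^{[m]}}\beta\cdot c_k(E)\ \in\ \D_S((z^{-1})).$$
Extend this definition $\Q[z]$-linearly to $\beta\in\mathbb H[z]$. Let $L_n\subset\D_S$ be the linear span of the elements \eqref{COrel}. For $\beta\in\mathbb H$, the coefficients of $z^{-j}$, $j>n$, in $\Theta_\beta$ lie in $L_n$ by definition. Multiplication by a polynomial in $z$ preserves this property, so it holds for all $\beta\in\mathbb H[z]$.

By the vanishing recalled in \S\ref{surf-intro}, the series $z^N\phi_N(\Theta_\beta)$ is a polynomial in $z$. The operator
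$$\mathsf W(z):\beta\mapsto\sum_Nz^N\phi_N(\Theta_\beta)$$
is the Ext operator of Carlsson and Okounkov, for the trivial line bundle with a scaling action of weight $z$. Their main theorem \cite{CO}, used in this equivariant form also in \cite{QY}, states that
\begin{equation}\label{vertex}
\mathsf W(z)=\Gamma_-(z)\Gamma_+(z),\qquad\Gamma_-(z)=\exp\Big(\sum_{k\ge1}\frac{\epsilon_k}{k}\,\fa_{-k}(z\cdot1+\lambda)\Big).
\end{equation}
Here $\lambda\in H^2(S)$ and $\epsilon_k=\pm1$. Up to a sign on each $H^*(S^{[m]})$, the operator $\Gamma_+(z)$ is the exponential of a $\Q[z]$-linear combination of annihilation operators. In particular, $\Gamma_+(z)$ is an automorphism of $\mathbb H[z]$.

The values of $\lambda$ and of the signs depend on conventions, and we need only $\epsilon_1=1$. This equality holds because the $N$-th component of $\mathsf W(z)\vac$ has leading term $z^N\cdot1$.

\begin{proposition}\label{leading}
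For a monomial $\rho$, put $\beta=\Gamma_+(z)^{-1}\rho\vac\in\mathbb H[z]$. Then
$$\Theta_\beta(z)=\fp_\rho\,z^{-\|\rho\|}+\text{lower powers of }z.$$
\end{proposition}

\begin{proof}
Separate the term $z\,\fa_{-1}(1)$ in \eqref{vertex} and expand the rest in monomials:
$$\Gamma_-(z)=e^{z\,\fa_{-1}(1)}\sum_\tau y_\tau(z)\,\tau,\qquad y_1=1.$$
In the remaining exponent, $z$ occurs linearly and only with operators $\fa_{-k}$ for $k\ge2$. So $y_\tau$ is a polynomial of degree at most $\|\tau\|/2$.

We have $\mathsf W(z)\beta=\Gamma_-(z)\rho\vac$. Taking the component in $H^*(S^{[N]})$ and dividing by $z^N$, we get
$$\phi_N(\Theta_\beta)=z^{-\|\rho\|}\sum_\tau y_\tau(z)\,z^{-\|\tau\|}\,\fp_{\tau\rho}(N)\qquad\text{for all }N.$$
The coefficient $y_\tau(z)z^{-\|\tau\|}$ does not depend on $N$, and it has degree at most $-\|\tau\|/2$. Hence each power of $z$ receives contributions from only finitely many $\tau$. By Lemma \ref{kernel}(i), the identity lifts to $\D_S$:
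$$\Theta_\beta(z)=z^{-\|\rho\|}\sum_\tau y_\tau(z)\,z^{-\|\tau\|}\,\fp_{\tau\rho}.$$
The terms with $\tau\ne1$ involve only powers of $z$ below $z^{-\|\rho\|}$.
\end{proof}

\subsection{Proof of Theorem \ref{surface}}
The element $\nu-n$ and the space $L_n$ lie in $\ker\phi_n$. Conversely, let $\|\rho\|>n$. By Proposition \ref{leading}, $\fp_\rho$ is the coefficient of $z^{-\|\rho\|}$ in some $\Theta_\beta$, so $\fp_\rho\in L_n$. Lemma \ref{kernel}(ii) now gives
$$\ker\phi_n=(\nu-n)\D_S+L_n .$$
Since $\phi_n$ is surjective, the theorem is proved. \qed

\end{document}
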